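\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf The blow-up rate for a logarithmic semilinear wave equation
in the conformal regime, by averaging over light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hamza's theorem that solutions of
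\[
\partial_t^2u-\Delta u=|u|^{p-1}u\ln^a(u^2+2),
\qquad p=1+\tfrac4{n-1},\quad n\ge2,\quad a<0,
\]
blow up at the ODE rate at non-characteristic points. A single multiplier
identity, with a weight depending only on the Minkowski distance to the vertex,
gives a space-time estimate in each backward light cone. Its average over the
vertex bounds the space-time $H^1$ norm at the sharp rate and excludes
concentration. A local energy estimate then finishes the proof. No preliminary
bound on the solution and no iteration are needed. The properties of Hamza's
Lyapunov functional follow as a consequence.
\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

We study real-valued solutions of
\begin{equation}\label{gen}
\partial_t^2u=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u\ln^a(u^2+2),\qquad x\in\R^n,
\end{equation}
with data $(u,\partial_tu)(0)=(u_0,u_1)$ locally in $H^1\times L^2$, where
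\begin{equation}\label{pc}
n\ge2,\qquad p=p_c=1+\frac4{n-1},\qquad a<0.
\end{equation}
A solution that is not global has a maximal influence domain
$D=\{(x,t):0\le t<T(x)\}$, with $T$ a $1$-Lipschitz function \cite{Al}.
A point $x_0$ is \emph{non-characteristic} if, after moving the initial time
towards $T(x_0)$, there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{nonchar}
T(x)\ge T(x_0)-\delta_0|x-x_0|\qquad\text{for }|x-x_0|<T(x_0)/\delta_0 .
\end{equation}
Set
\begin{equation}\label{psi}
k=\frac2{p-1}=\frac{n-1}2,\qquad b=k|a|,\qquad \psi(d)=d^{-k}|\ln d|^{b/2}.
\end{equation}
A solution of $v''=f(v)$ blowing up at time $T$ has size $\psi(T-t)$, see
\cite{HZ20}. The question is whether $u$ has the same size.

For $a=0$ and $1<p\le p_c$, Merle and Zaag \cite{MZ03,MZ05a,MZ05b} proved that
it does, using the Lyapunov functional of Antonini and Merle \cite{AM}. Killip,
Stovall and Vi\c{s}an \cite{KSV} derived such functionals from the dilation
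identity and treated the Klein--Gordon equation. For the logarithmic
nonlinearity, Hamza and Zaag settled the case $p<p_c$, $a\in\R$ in
\cite{HZ20,HZ21}, and recently that of characteristic points for $n=1$, $a<0$ in
\cite{HZ26}. The case \eqref{pc} is due to Hamza \cite{H}. Our purpose is to
prove the results of \cite{H} by a shorter route.

\subsection{Outline of the proof}

For $0<T_0\le T(x_0)$, $T_0<1$, the similarity variables are
\begin{equation}\label{scaling}
y=\frac{x-x_0}{T_0-t},\qquad s=-\ln(T_0-t),\qquad
u(x,t)=\psi(T_0-t)\,w_{x_0,T_0}(y,s).
\end{equation}
On the unit ball $B$, the function $w=w_{x_0,T_0}$ solves
\begin{equation}\label{A}
w_{ss}=\frac1\rho\dv\big(\rho\nabla w-\rho(y\cdot\nabla w)y\big)-\mu w
-(n+2\alpha)w_s-2y\cdot\nabla w_s+\partial_w\Phi(s,w).
\end{equation}
Here, with $F(u)=\int_0^uf$ and $\phi(s)=\psi(e^{-s})$,
\begin{gather*}
\alpha(s)=\frac b{2s},\qquad \rho=(1-|y|^2)^{\alpha(s)},\qquad
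\kappa(s)=k+\alpha(s),\qquad \mu(s)=\kappa^2+\kappa+\kappa',\\
\Phi(s,w)=e^{-2s}\phi^{-2}F(\phi w).
\end{gather*}

The energy of \eqref{A} presents two difficulties. The weight $\rho$ depends on
$s$, which creates error terms that are singular on $\partial B$, and the
dissipation carries a factor $1/s$. In \cite{H} they are overcome by successive
improvements. Time averages of the energy norm are bounded in turn by $e^{\e s}$,
$s^{1+\e}$, $s$, $\ln s$ and a constant, with the help of several Lyapunov
functionals, a Pohozaev identity and a separate estimate of the boundary flux.
The arguments of \cite{MZ05a,MZ05b} are then invoked to remove the time average.

We stay in the variables $(x,t)$ and proceed in three steps.

\emph{First}, we weight the dilation identity by a function of the
Lorentz-invariant quantity
\[
\sigma=-\tfrac12\ln\big((T_0-t)^2-|x-x_0|^2\big)=s-\tfrac12\ln(1-|y|^2).
\]
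Our weight is essentially $\sigma^{-b}$, which is close to $s^{-b}\rho$ away
from $\partial B$. The resulting current has a pointwise nonnegative divergence,
so there are no error terms left to estimate.

\emph{Second}, we average over the vertex of the cone. The dissipation has
density $\sigma^{-b-1}$, and moving the vertex integrates this density in
$\sigma$. Since $\int_s^\infty\sigma^{-b-1}\dd\sigma=s^{-b}/b$, the factor $1/s$
disappears. The average controls $u$ and all its first derivatives, with a small
bound on small cylinders.

\emph{Third}, this smallness lets us absorb the potential energy in the local
energy identity, which gives the bound at each time.

Several ingredients come from earlier work. With a power of the Minkowski
distance as weight, the identity of the first step is that of \cite{AM}, in the
form explained in \cite[Section~7]{KSV}. Placing the vertex inside $D$ is also an
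idea of \cite{AM}. Averaging a boundary flux over cones, and combining
non-concentration with a critical Gagliardo--Nirenberg inequality, go back to
\cite{MZ05a,MZ05b}; see also \cite{KSV}. The use of the sign of $a$ for large
values of $u$, together with a correction of relative size $s^{-1/2}$, is adapted
from \cite{H,HZ26}. What we add is the logarithmic invariant weight, and the
observation that its dissipation alone, once averaged, gives the sharp bound.

\subsection{Main results}

As in \cite{H}, we translate time so that \eqref{nonchar} holds and
\begin{equation}\label{small}
T(x_0)\le T_*,
\end{equation}
where $T_*\in(0,1/e]$ is a small constant depending only on $n$ and $a$.
Our main result is \cite[Theorem~2]{H}, on a longer time interval.

\begin{thm}[Blow-up rate]\label{t1}
Assume \eqref{pc}, and let $u$ solve \eqref{gen} and $x_0$ satisfy
\eqref{nonchar} and \eqref{small}. There are $\e_0=\e_0(n,a)>0$ and $K$,
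depending only on $n$, $a$, $\delta_0$, $T(x_0)$ and the norm of $(u_0,u_1)$ in
$H^1\times L^2(B(x_0,T(x_0)/\delta_0))$, such that the following hold.

i) For $s\ge1-\ln T(x_0)$ and $w=w_{x_0,T(x_0)}$,
\[
\e_0\le\|w(s)\|_{H^1(B)}+\|\partial_sw(s)\|_{L^2(B)}\le K.
\]

ii) For $T(x_0)/2\le t<T(x_0)$ and $d=T(x_0)-t$,
\[
\e_0\le\frac{\|u(t)\|_{L^2(B(x_0,d))}+d\,\|\partial_tu(t)\|_{L^2(B(x_0,d))}
+d\,\|\nabla u(t)\|_{L^2(B(x_0,d))}}{d^{n/2}\,\psi(d)}\le K.
\]
\end{thm}

The other theorem of \cite{H} concerns the following functional. With
$\cQ(w)=|\nabla w|^2-(y\cdot\nabla w)^2$, let
\begin{gather*}
E(s)=\int_B\Big(\tfrac12\big(w_s^2+\cQ(w)+\mu w^2\big)-\Phi(s,w)\Big)\rho\dd y,
\qquad I(s)=\int_B\Big(ww_s-\frac n2w^2\Big)\rho\dd y,\\
L(s)=e^{(p+3)/\sqrt s}\big(E(s)-s^{-3/2}I(s)\big)+\frac{\theta_1}s,
\qquad \cD(s)=\int_B\frac{w_s^2\,\rho}{1-|y|^2}\dd y .
\end{gather*}
We do not use $L$ to prove Theorem \ref{t1}. We deduce its properties afterwards.

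\begin{thm}[Lyapunov functional]\label{t2}
Under the assumptions of Theorem \ref{t1}, let $\theta_1$ be large enough in
terms of the same quantities as $K$. Then, for $0<T_0\le T(x_0)$,
$w=w_{x_0,T_0}$ and $s>1-\ln T_0$,
\[
L(s+1)-L(s)\le-\int_s^{s+1}\alpha(s')\,e^{(p+3)/\sqrt{s'}}\,\cD(s')\dd s'
\qquad\text{and}\qquad L(s)\ge0 .
\]
\end{thm}

\begin{nb}
The coefficient of $\cD$ is decreasing and $\alpha(s)=-\frac{a(n-1)}{4s}$, so
Theorem \ref{t2} contains \cite[Theorem~1]{H}. In the notation of that paper,
$\mu=\frac{2(p+1)}{(p-1)^2}-\gamma$, where
$\gamma=\frac{a(p+3)}{(p-1)^2s}-\frac{a(p+a-1)}{(p-1)^2s^2}$. The factor $p+3$
is misprinted as $p+5$ in \cite{H}. We use the value for which \eqref{A} holds,
as does \cite{HZ26}.
\end{nb}

We write $z=(x,t)$, $\partial u=(\nabla u,u_t)$, $\tp u=(-\nabla u,u_t)$, and
$\Div$ for the divergence in $\R^{n+1}$, so that $\Div\tp u=u_{tt}-\Delta u$.
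Apart from the classical Sobolev, trace, Poincar\'e and Hardy inequalities, we
quote only the standard local theory \cite{GV85,GV89,Ka} (see also
\cite[Section~2]{KSV}). It applies because $f\in C^1$, $f(0)=0$,
$|f'(u)|\le C|u|^{p-1}$ and $(n-2)(p-1)<4$.

\begin{itemize}
\item[(C1)] Data in $H^1\times L^2(\R^n)$ give a unique solution, continuous in
time with values in that space. It conserves energy and continues as long as its
norm stays bounded. The speed of propagation is at most one. In particular,
$(u,u_t)$ is continuous in time with values in $H^1\times L^2$, locally in $D$.
\item[(C2)] The local conservation laws of energy and momentum hold in the sense
of distributions.\footnote{Mollify in $x$. The error in \eqref{laws} is
$(f(u)_\e-f(u_\e))\partial_ju_\e$. By the Strichartz estimate and the fractional
chain rule, the first factor tends to zero weakly in
$L_t^{(p+1)/p}W_x^{1/2,(p+1)/p}$ and the second converges strongly in the dual
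space, locally.} With $\cL=\frac12(u_t^2-|\nabla u|^2)+F(u)$, they read
\begin{equation}\label{laws}
\Div(\partial_ju\;\tp u)=\partial_j\cL,\qquad j=1,\dots,n+1.
\end{equation}
\end{itemize}

The letters $C,c$ denote positive constants depending only on $n$ and $a$, and
$B_r=B(0,r)$. The size of the data on a ball $\mathcal B$ is measured by
\[
M(\mathcal B)=\|u_0\|_{L^{2n/(n-1)}(\mathcal B)}^2
+\|\nabla u_0\|_{L^2(\mathcal B)}^2+\|u_1\|_{L^2(\mathcal B)}^2 .
\]
This increases with $\mathcal B$, and is controlled by the radius of
$\mathcal B$ and the $H^1\times L^2(\mathcal B)$ norm.

Section \ref{s2} contains the first step of the outline, and Section \ref{s3}
the other two. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4}
and \ref{s5}. Two elementary inequalities on $f$ are in Appendix \ref{app}.

\section{A weighted dilation estimate in backward light cones}\label{s2}

For a vertex $P=(x_1,t_1)$, let $\cK_P=\{(x,t):t>0,\ |x-x_1|<t_1-t\}$ and
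\[
q=(t_1-t)^2-|x-x_1|^2,\qquad \sigma=-\tfrac12\ln q,\qquad
\Lambda_Pu=(z-P)\cdot\partial u+ku .
\]
The aim of this section is the following estimate.

\begin{prop}\label{cone}
If $P=(x_1,t_1)\in D$ and $0<t_1\le T_*$, then
\begin{equation}\label{key}
\iint_{\cK_P}\frac{(\Lambda_Pu)^2}{q\,\sigma^{b+1}}\dd x\dd t\le C\,M(B(x_1,t_1)).
\end{equation}
\end{prop}

In this section we move $P$ to the origin and reverse time. The cone becomes
$\cK=\{|x|<t<t_1\}$, the data are given at $t=t_1$, and $\sigma\ge-\ln T_*\ge1$
in $\cK$. Put $Z=z\cdot\partial$ and $\Lambda=Z+k$. For a function $h$ of
$\sigma$, write $\dot h=Zh=-\mathrm{d}h/\mathrm{d}\sigma$. Then
\begin{equation}\label{rules}
\partial_th=\frac{t\dot h}q,\qquad \tp h=\frac{\dot h}q\,z,\qquad
\partial h\cdot\tp u=\frac{\dot h}q\,Zu,\qquad
\Div\tp h=\frac{\ddot h+2k\dot h}q .
\end{equation}

\subsection{A current with nonnegative divergence}

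Given a smooth function $\chi(\sigma)$, define
\[
m=k\chi+\tfrac12\dot\chi,\qquad
J=\chi\,\big(Zu\;\tp u-\cL z\big)+\tfrac12\tp(mu^2).
\]
We also set $F_1(u)=(p+1)F(u)-uf(u)$, which would vanish for a pure power.

\begin{lem}\label{identity}
In $\cK$ we have
\begin{equation}\label{div}
\Div J=\frac1q\Big(\dot\chi(\Lambda u)^2+\ddot\chi\,u\Lambda u
+\tfrac14\dddot\chi\,u^2\Big)+\frac{\dot\chi}kF(u)-mF_1(u).
\end{equation}
\end{lem}

\begin{proof}
Let $N=u_t^2-|\nabla u|^2$. By \eqref{laws},
$\Div(Zu\;\tp u-\cL z)=-kN-(n+1)F$. By \eqref{gen}, $\Div(u\,\tp u)=N+uf$.
Hence \eqref{rules} gives
\[
\Div J=\dot\chi\Big(\frac{(Zu)^2}q-\frac N2-F\Big)-\chi\big(kN+(n+1)F\big)
+m(N+uf)+\frac{2\dot m\,uZu}q+\frac{\ddot m+2k\dot m}{2q}u^2 .
\]
The terms in $N$ cancel by the choice of $m$. Since
$\dot m=k\dot\chi+\frac12\ddot\chi$, the terms with the factor $1/q$ are those of
\eqref{div}. In the remaining terms, substitute $uf=(p+1)F-F_1$ and use
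$k(p+1)=n+1$ and $(p-1)/2=1/k$.
\end{proof}

From now on we take
\[
\chi=\sigma^{-b}+\sigma^{-b-1/2}.
\]
Then $\chi$, $m$ and $\dot m$ are positive and bounded, and $m\le C\chi$.

\begin{lem}\label{positive}
If $T_*$ is small enough, then $\Div J\ge c\,(\Lambda u)^2/(q\sigma^{b+1})$ in $\cK$.
\end{lem}

\begin{proof}
A term $\sigma^{-j}$ of $\chi$ contributes
\[
j\sigma^{-j-1}\Big[\Big(\Lambda u+\frac{j+1}{2\sigma}u\Big)^2
+\frac{j+1}{4\sigma^2}u^2\Big]
\]
to the bracket in \eqref{div}. That bracket is therefore at least
$c\sigma^{-b-1}\big((\Lambda u)^2+\sigma^{-2}u^2\big)$. For the other two terms,
we apply \eqref{F1} with $\lambda=\dot\chi/(km)$. The exponent there is
\[
\frac{2|a|}{k\lambda}=\frac{2b\chi}{\dot\chi}+|a|
=2\sigma-\frac{2\sigma}{2b\sqrt\sigma+2b+1}+|a|
\le2\sigma-\frac{2\sqrt\sigma}{4b+1}+|a| .
\]
As $e^{2\sigma}=1/q$, we obtain
\[
\frac{\dot\chi}kF(u)-mF_1(u)\ge-Ce^{-2\sqrt\sigma/(4b+1)}\,\frac{u^2}q .
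\]
For large $\sigma$ this is absorbed by $c\sigma^{-b-3}u^2/q$.
\end{proof}

\subsection{Proof of Proposition \ref{cone}}

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$
on $[2,\infty)$, and let $\zeta_\e=\zeta(q/\e)$. Then $0\le\dot\zeta_\e\le C$,
and $\dot\zeta_\e$ is supported in $\{\e\le q\le2\e\}$. With $J^t$ the time
component of $J$, Lemma \ref{positive} gives
\begin{equation}\label{stokes}
c\iint_{\cK}\frac{\zeta_\e(\Lambda u)^2}{q\sigma^{b+1}}
\le\int_{t=t_1}\zeta_\e J^t\dd x-\iint_{\cK}J\cdot\partial\zeta_\e .
\end{equation}
If $h(\sigma)$ vanishes for small $q$, then writing
$t\partial_th=\dot h-x\cdot\nabla h$ and integrating by parts yields
\begin{equation}\label{slice}
\int_{|x|<t}u^2\partial_th\dd x
\le C\sup\big(|h|+|\dot h|\big)\int_{|x|<t}\Big(t|\nabla u|^2+\frac{u^2}t\Big)\dd x .
\end{equation}

\emph{The term at $t=t_1$.} We have
\[
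J^t=\chi\Big(\frac t2|\partial u|^2+u_t\,x\cdot\nabla u-tF(u)\Big)
+muu_t+\tfrac12u^2\partial_tm .
\]
Here $F\ge0$ and $\zeta_\e\partial_tm\le\partial_t(\zeta_\e m)$. By \eqref{slice}
with $h=\zeta_\e m$ and H\"older's inequality,
\[
\int_{t=t_1}\zeta_\e J^t\dd x
\le C\int_{|x|<t_1}\Big(t_1u_1^2+t_1|\nabla u_0|^2+\frac{u_0^2}{t_1}\Big)\dd x
\le CM(B_{t_1}).
\]

\emph{The lateral term.} By \eqref{rules} and $m\le C\chi$,
\[
J\cdot\partial\zeta_\e
=\frac{\dot\zeta_\e}q\Big(\chi(Zu)^2+muZu+\tfrac12\dot mu^2-q\chi\cL\Big)
\ge-C\chi\dot\zeta_\e\Big(|\cL|+\frac{u^2}q\Big).
\]
Since $\dot\zeta_\e/q=\partial_t\zeta_\e/t$, inequality \eqref{slice} with
$h=\zeta_\e$ gives
\[
-\iint_{\cK}J\cdot\partial\zeta_\e
\le C\Big(\sup_{q\le2\e}\chi\Big)\iint_{\cK}\Big(|\cL|+|\nabla u|^2+\frac{u^2}{t^2}\Big).
\]
The last integral is finite. Indeed, $P\in D$ implies $u\in H^1(\cK)$, so
$\cL\in L^1(\cK)$ by Sobolev's inequality, and $u/t\in L^2(\cK)$ by Hardy's
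inequality in dimension $n+1\ge3$. The supremum tends to $0$ with $\e$. Letting
$\e\to0$ in \eqref{stokes} proves \eqref{key}. \qed

\section{Bounds for the $H^1\times L^2$ norm below the blow-up graph}\label{s3}

We return to the original direction of time. Given $(\bar x,\bar t)\in D$ and
$0<d\le1/e$, set
\begin{equation}\label{U}
U(\xi,\tau)=\frac{u(\bar x+d\xi,\bar t+d\tau)}{\psi(d)},\qquad S=-\ln d\ge1 .
\end{equation}
Then $U_{\tau\tau}-\Delta U=G'(U)$, where $G=\Phi(S,\cdot)$. By \eqref{G},
$0\le G(U)\le C(U^2+|U|^{p+1})$, uniformly in $d$. By \eqref{laws},
\begin{equation}\label{energy}
\partial_\tau e_U=\dv(U_\tau\nabla U),\qquad e_U=\tfrac12|\partial U|^2-G(U).
\end{equation}
In this section we assume that
\begin{equation}\label{hyp}
d\le\bar t,\qquad \bar t+d\le\min(T(\bar x),T_*),\qquad M(B(\bar x,\bar t+d))\le M_0,
\end{equation}
and we prove the following.

\begin{prop}\label{interior}
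There are $r_0>0$ and $K_0$, depending only on $n$, $a$ and $M_0$, such that
\[
\|U(0)\|_{H^1(B_{r_0})}+\|U_\tau(0)\|_{L^2(B_{r_0})}\le K_0 .
\]
\end{prop}

\subsection{Averaging over the vertex}

Let $\cC_r=B_r\times(-r,0)$.

\begin{lem}\label{average}
For $0<r\le1/16$, we have
$\displaystyle\iint_{\cC_r}\big(U^2+|\partial U|^2\big)\le CM_0\sqrt r$.
\end{lem}

\begin{proof}
We use the vertices $P=(\xi_1,\tau_1)$ in the set
\[
A_r=\big\{0<\tau_1<\tfrac14,\ \big|\tau_1-|\xi_1|\big|<2r\big\},\qquad |A_r|\le Cr .
\]
They satisfy $\tau_1+|\xi_1|<1$. Since $T$ is $1$-Lipschitz, \eqref{hyp} shows
that they correspond to points of $D$ whose cones have their base in
$B(\bar x,\bar t+d)$. Now $d^{n-1}\psi(d)^2=S^b$, so in the variables \eqref{U}
the estimate \eqref{key} implies
\begin{equation}\label{key2}
\iint_{\cC_r\cap\{|\xi-\xi_1|<\tau_1-\tau\}}
\frac{S^b(\Lambda_PU)^2}{q\,(S+\sigma)^{b+1}}\dd\xi\dd\tau\le CM_0 ,
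\end{equation}
where $q=(\tau_1-\tau)^2-|\xi_1-\xi|^2$ and $\sigma=-\frac12\ln q$ are now
computed in these variables.

Integrate \eqref{key2} over $P\in A_r$ and exchange the integrals. For fixed
$(\xi,\tau)\in\cC_r$, the set $A_r$ contains all points
$P=(\xi+\eta,\tau+\beta)$ with $\frac18<\beta<\frac14$ and $\beta-r<|\eta|<\beta$.
For these, $q=\beta^2-|\eta|^2$, and thus
\begin{equation}\label{fubini}
\iint_{\cC_r}\bigg[\int_{1/8}^{1/4}\!\int_{\beta-r<|\eta|<\beta}
\frac{S^b\,(kU-\beta U_\tau-\eta\cdot\nabla U)^2}{q\,(S+\sigma)^{b+1}}
\dd\eta\dd\beta\bigg]\dd\xi\dd\tau\le CM_0r .
\end{equation}
We bound the bracket from below in polar coordinates, noting that
$|\eta|>1/16$. The mean of the square over the directions of $\eta$ is
$(kU-\beta U_\tau)^2+|\eta|^2|\nabla U|^2/n$. In the radial integral we have
$\mathrm{d}\sigma=|\eta|\dd|\eta|/q$, and $\sigma$ covers $(|\ln r|,\infty)$
because $r(2\beta-r)\ge r^2$. Moreover,
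\[
\int_{|\ln r|}^\infty\frac{S^b\dd\sigma}{(S+\sigma)^{b+1}}
=\frac1b\Big(1+\frac{|\ln r|}S\Big)^{-b}\ge\frac1b(1+|\ln r|)^{-b}\ge c\sqrt r .
\]
Finally, $\int_{1/8}^{1/4}(kU-\beta U_\tau)^2\dd\beta\ge c(U^2+U_\tau^2)$, since
the functions $1$ and $\beta$ are linearly independent. The bracket in
\eqref{fubini} is therefore at least $c\sqrt r\,(U^2+|\partial U|^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{interior}}

Let $r\le1/16$, and let $K_r$ denote constants depending only on $n$, $a$, $M_0$
and $r$. Let $\bar U$ be the mean of $U$ on $\cC_r$, and $V=U(0)-\bar U$. Lemma
\ref{average} gives $|\bar U|\le K_r$. Together with the trace and Poincar\'e
inequalities in $\cC_r$, it also gives
\begin{equation}\label{trace}
\|V\|_{L^{2n/(n-1)}(B_r)}\le C\|\partial U\|_{L^2(\cC_r)}\le CM_0^{1/2}r^{1/4}.
\end{equation}
The first inequality is scale invariant, so $C$ does not depend on $r$.

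Take $\varphi\in C_c^\infty(B_r)$ with $0\le\varphi\le1$ and $\varphi=1$ on
$B_{r/2}$. Multiply \eqref{energy} by $(1+\tau/r)\varphi^2$ and integrate over
$\cC_r$. Since $G\ge0$, Lemma \ref{average} gives $\int\varphi^2e_U(0)\le K_r$.
Using the upper bound on $G$, we get
\begin{equation}\label{loc}
\int\varphi^2|\partial U(0)|^2\le K_r+C\int\varphi^2|V|^{p+1}.
\end{equation}
Apply the Sobolev inequality $\|g\|_{L^2}\le C\|\nabla g\|_{L^{2n/(n+2)}}$ to
$g=\varphi|V|^{(p+1)/2}$, and then H\"older's inequality. As
$n(p-1)/2=2n/(n-1)$, we find
\[
\int\varphi^2|V|^{p+1}\le C\|V\|_{L^{2n/(n-1)}(B_r)}^{p-1}
\int\big(\varphi^2|\nabla V|^2+|\nabla\varphi|^2V^2\big).
\]
By \eqref{trace}, we can fix $r=r(n,a,M_0)$ so small that the term in
$\nabla V=\nabla U(0)$ is absorbed by the left side of \eqref{loc}. The $L^2(B_r)$
norms of $V$ and $U(0)$ are bounded by \eqref{trace} and the bound on $\bar U$.
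The proposition follows with $r_0=r/2$. \qed

\section{Proof of Theorem \ref{t1}}\label{s4}

Let $0<T_0\le T(x_0)$ and $0\le t<T_0$. If we take
$(\bar x,\bar t,d)=(x_0,t,T_0-t)$ in \eqref{U}, then at $s=-\ln(T_0-t)$
\[
w_{x_0,T_0}=U(0),\qquad
\partial_sw_{x_0,T_0}=U_\tau(0)-y\cdot\nabla U(0)-\kappa U(0).
\]
For $T_0=T(x_0)$, the quantities in i) and ii) are therefore both comparable to
the norm of $(U,U_\tau)(0)$ in $H^1\times L^2(B)$, with constants depending only
on $n$ and $a$.

\subsection{The upper bound}

Let $T_0/2\le t<T_0$, $\bar t=t$, $d=(1-\delta_0)(T_0-t)$ and
$\bar x\in B(x_0,T_0-t)$. By \eqref{nonchar}, $T(\bar x)\ge t+d$. Also
\[
B(\bar x,t+d)\subset B(x_0,(2-\delta_0)T_0)\subset B(x_0,T(x_0)/\delta_0).
\]
So \eqref{hyp} holds with $M_0=M(B(x_0,T(x_0)/\delta_0))$. The ball
$B(x_0,T_0-t)$ is covered by a number of such balls $B(\bar x,r_0d)$ that depends
only on $n$, $r_0$ and $\delta_0$, and $\psi(d)\le C(n,a,\delta_0)\psi(T_0-t)$.
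Summing the estimates of Proposition \ref{interior}, we obtain
\begin{equation}\label{upper}
\|w_{x_0,T_0}(s)\|_{H^1(B)}+\|\partial_sw_{x_0,T_0}(s)\|_{L^2(B)}\le K
\qquad\text{for }0<T_0\le T(x_0),\ \ s\ge\ln2-\ln T_0 .
\end{equation}
With $T_0=T(x_0)$, this is the upper bound in i) and ii).

\subsection{The lower bound}

This is the usual small data argument. Take $(\bar x,\bar t,d)=(x_0,t,T(x_0)-t)$
in \eqref{U}, and suppose that $(U,U_\tau)(0)$ has norm less than $\e_1$ in
$H^1\times L^2(B)$. By \eqref{nonchar}, the closed ball
$\overline{B(x_0,d)}\times\{t\}$ lies in $D$. So the same bound holds on
$B_{1+\delta}$ for some $\delta\in(0,1)$. Extend these data to $\R^n$ with norm
at most $C\e_1$. Let $\tilde U$ be the solution given by (C1) after rescaling,
and $X=\|\tilde U\|_{H^1}^2+\|\tilde U_\tau\|_{L^2}^2$. Conservation of energy,
\eqref{G}, Sobolev's inequality and
$\frac{\mathrm d}{\mathrm d\tau}\|\tilde U\|_{L^2}^2\le X$ give
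\[
X(\tau)\le C\Big(X(0)+\int_0^\tau X+X(\tau)^{(p+1)/2}\Big).
\]
If $\e_1=\e_1(n,a)$ is small, Gronwall's lemma and continuity show that
$X\le C\e_1^2$ for $\tau\le2$, so $\tilde U$ exists on $[0,2]$. By finite speed
of propagation, $u$ then extends to the backward cone with vertex
$(x_0,T(x_0)+\delta d)$. This contradicts the maximality of $D$, and Theorem
\ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $w=w_{x_0,T_0}$, $s>1-\ln T_0$ and $\ell=|\ln(1-|y|^2)|$. The letter $K$
denotes constants with the same dependence as in Theorem \ref{t1}. In view of
\eqref{upper}, only one term in the derivative of $L$ needs a further estimate,
and we begin with it.

\begin{lem}\label{angular}
We have $\int_s^{s+1}\!\int_B\cQ(w)\,\ell\dd y\dd s'\le K$.
\end{lem}

\begin{proof}
Let $\nabla_\theta$ and $\partial_r$ be the angular and radial derivatives. Since
$\cQ(w)=|\nabla_\theta w|^2+(1-|y|^2)(\partial_rw)^2$, it suffices by
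\eqref{upper} to treat $|\nabla_\theta w|^2$. Take
$(\bar x,\bar t,d)=(x_0,T_0-e^{-s},e^{-s})$ in \eqref{U}. The region of
integration becomes $\{0<\tau<1-1/e,\ v>0\}$, where $v=1-\tau-|\xi|$, and there
$\ell\le|\ln v|$. By \eqref{upper}, $(U,U_\tau)(\tau)$ is bounded by $K$ in
$H^1\times L^2(B_{1-\tau})$. For a Lipschitz function $\Omega$ vanishing on
$(-\infty,0]$, \eqref{energy} gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int\Omega(v)e_U
=-\int\Omega'(v)\Big(\tfrac12(U_\tau-\partial_rU)^2
+\tfrac12|\nabla_\theta U|^2-G(U)\Big).
\]
Choose $\Omega'=\min(j,|\ln v|)$ on $(0,1)$, integrate in $\tau$ and let
$j\to\infty$. We get
\[
\iint|\ln v|\,|\nabla_\theta U|^2\le K+2\iint|\ln v|\,G(U)\le K .
\]
The last step uses H\"older's inequality and the embedding of $H^1$ in a Lebesgue
space of exponent greater than $p+1$.
\end{proof}

\emph{Decrease of $L$.} Let $\nu=s^{-3/2}$, and let $e_w\rho$ and $i_w\rho$ be
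the integrands of $E$ and $I$. We first compute as if $w$ were smooth. Note that
$\partial_s\rho=\alpha\ell\rho/s$. Multiplying \eqref{A} by $\rho w_s$ and by
$\rho w$ gives
\begin{align*}
E'&=-2\alpha\cD+\int_B\Big(\frac{\mu'}2w^2-\partial_s\Phi
+\frac\alpha s\ell e_w\Big)\rho,\\
I'&=\int_B\Big(w_s^2-\cQ(w)-\mu w^2+w\,\partial_w\Phi+2w_s\,y\cdot\nabla w
-2\alpha\frac{1+|y|^2}{1-|y|^2}ww_s+\frac\alpha s\ell i_w\Big)\rho ,
\end{align*}
where $\partial_s\Phi$ is taken at fixed $w$. Hence
\begin{equation}\label{dL}
e^{-(p+3)/\sqrt s}\Big(L'+\frac{\theta_1}{s^2}\Big)
=-2\alpha\cD-\nu\int_B\Big(\frac{p+7}4w_s^2+\frac{p-1}4\big(\cQ(w)+\mu w^2\big)\Big)\rho
-\int_B\Pi\rho+\Sigma,
\end{equation}
with
\begin{align*}
\Pi&=\partial_s\Phi+\nu\Big(w\,\partial_w\Phi-\frac{p+3}2\Phi\Big)
=e^{-2s}\phi^{-2}\Big[\Big(\frac{|a|}s+\frac\nu k\Big)F(\phi w)
-(\kappa+\nu)F_1(\phi w)\Big],\\
\Sigma&=\Big(\frac{p+3}2\nu^2-\nu'\Big)I
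+\int_B\Big(\frac{\mu'}2w^2+\frac\alpha s\ell(e_w-\nu i_w)
-2\nu w_s\,y\cdot\nabla w+2\nu\alpha\frac{1+|y|^2}{1-|y|^2}ww_s\Big)\rho .
\end{align*}
The second term on the right of \eqref{dL} is nonpositive, as $\mu>0$. For $\Pi$
we apply \eqref{F1} with $\lambda=(|a|/s+\nu/k)/(\kappa+\nu)$. Then
$2|a|/(k\lambda)=2s-2\sqrt s/b+O(1)$, so $\Pi\ge-Cs^{-2}w^2$.

For $\Sigma$ we use $e_w-\nu i_w\le C(w_s^2+\cQ(w)+w^2)$, $\ell\le(1-|y|^2)^{-1}$
and Young's inequality. If $T_*$ is small, they give
\[
\Sigma\le\alpha\cD+\frac C{s^2}\int_B\Big(w_s^2+|\nabla w|^2+w^2
+\ell w^2+\frac{\alpha\rho\,w^2}{1-|y|^2}+\ell\,\cQ(w)\Big).
\]
The integrals of $\ell w^2$ and $\alpha\rho w^2/(1-|y|^2)$ are at most
$C\|w\|_{H^1(B)}^2$. The first bound follows from Sobolev's inequality. For the
second, write $2\alpha\rho/(1-|y|^2)=2\alpha\rho-y\cdot\nabla\rho$ and integrate
by parts. We now integrate \eqref{dL} and use \eqref{upper} and Lemma
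\ref{angular}:
\[
L(s+1)-L(s)\le-\int_s^{s+1}\alpha\,e^{(p+3)/\sqrt{s'}}\,\cD\dd s'
+\frac K{s^2}-\frac{\theta_1}{s(s+1)} .
\]
Any $\theta_1\ge2K$ gives the desired inequality.

For an energy solution, (C2) justifies this computation with $\rho\zeta_\e$ in
place of $\rho$, where now $\zeta_\e=\zeta((1-|y|^2)/\e)$. The cutoff adds to the
right side of \eqref{dL} the terms
\[
-\int_B(w_s^2-2\nu ww_s)\,\rho\,|y\cdot\nabla\zeta_\e|
+O\Big(\int_{1-|y|^2<2\e}(|w_s|+|w|)|\nabla w|\Big).
\]
The first is at most
$\nu^2\int_Bw^2\rho\,|y\cdot\nabla\zeta_\e|\le C\e^{\alpha}\|w\|_{H^1(B)}^2$, and
the time integral of the second tends to zero. So the inequality persists as
$\e\to0$.

\medskip
\emph{Nonnegativity of $L$.} Suppose first that $T_0<T(x_0)$. Then $u(t)$ is
bounded in $H^1$ near $x_0$ as $t\to T_0$, and
\[
\int_B\Phi(s,w)\dd y=e^{-s}s^{-b}\int_{B(x_0,e^{-s})}F\big(u(x,T_0-e^{-s})\big)\dd x
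\longrightarrow0\qquad(s\to\infty).
\]
Also $\nu I\to0$ by \eqref{upper}, and the other terms of $L$ are nonnegative.
Thus $L(s)\ge\liminf_{j\to\infty}L(s+j)\ge0$. For fixed $s$, the map
$T_0\mapsto(w,w_s)(s)\in H^1\times L^2(B)$ is continuous up to $T_0=T(x_0)$, by
(C1) and \eqref{nonchar}. This gives the remaining case and proves Theorem
\ref{t2}. \qed

\appendix
\section{Two elementary inequalities}\label{app}

\begin{lem}
For all $u,w\in\R$, $\lambda>0$ and $s\ge1$,
\begin{gather}
F_1(u)\le\lambda F(u)+C\exp\Big(\frac{2|a|}{k\lambda}\Big)u^2,\label{F1}\\
0\le\Phi(s,w)\le C\big(w^2+|w|^{p+1}\big).\label{G}
\end{gather}
\end{lem}

\begin{proof}
All these functions are even and vanish at $0$, so it is enough to compare their
derivatives on $(0,\infty)$. For $u>0$,
\[
F_1'(u)=pf(u)-uf'(u)=\frac{2|a|u^2}{(u^2+2)\ln(u^2+2)}\,f(u).
\]
If $u\ge e^{|a|/\lambda}$, this is at most $\lambda f(u)$. Otherwise it is at
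most $Cu^p\le Ce^{(p-1)|a|/\lambda}u$. This proves \eqref{F1}.

For $w>0$, we have $\partial_w\Phi=s^{|a|}w^p\ln^a(\phi^2w^2+2)>0$. If
$w\ge e^{-ks/2}$, the logarithm is at least $ks$, so $\partial_w\Phi\le k^aw^p$.
Otherwise $w^{p-1}\le e^{-s}$, so $\partial_w\Phi\le Cs^{|a|}e^{-s}w\le Cw$.
This proves \eqref{G}.
\end{proof}

\end{document}
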